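# Optimal Bounds and Sum Rules for the Couplings of the Global Higgs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global Higgs, the radial excitation of the symmetry-breaking vacuum in composite Higgs models. Its loop-induced couplings have so far been evaluated model by model, mostly for degenerate resonances and small elementary-composite mixing. We remove these restrictions. For arbitrary masses, flavor structure and mixing angles, we find the optimal range of the one-loop gluon coupling in terms of the lightest quark partner mass and a single trace of Yukawa couplings. A bound independent of the number of resonances holds for every global symmetry group. For vanishing mixing, a sum rule fixes the product of the gluon and Goldstone widths in terms of the masses and Higgs couplings of the partners. We also obtain the complete bosonic loop amplitudes for any number of spin-1 resonances. They contain terms missing from earlier results, and lower the bosonic $\gamma Z/\gamma\gamma$ ratio by a factor of eight. Finally, we show that the coupling to the top quark is not universal, and we bound the total width and the diboson signal.

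## 1 Introduction

The Higgs boson is light and narrow, and no other new state has appeared close to it. These facts are compatible with a strongly coupled origin of the electroweak scale if the Higgs doublet is a pseudo-Nambu-Goldstone boson (pNGB) of a global symmetry $G$, broken to a subgroup at a scale $\hat f$ (see [1] for a review). The magnitude of the order parameter can then fluctuate as well. The associated scalar $\phi$ is called the *global Higgs*.

This state was considered in dynamical and linear $SO(5)/SO(4)$ models in Refs. [2–4]. Fichet, von Gersdorff, Pontón and Rosenfeld [5] studied it systematically, including spin-1 resonances and several fermion sectors. They found that loops of the many quark resonances give it a sizeable coupling to gluons. Their expressions underlie the collider study [6] and the recent LHC analysis [7].

Those expressions assume a common resonance mass $M_\psi$, neglect the elementary-composite mixing, and keep the leading order in $\xi^2\hat f^2/M_\psi^2$, where $\xi$ is a composite Yukawa coupling. The gluon coupling is largest where this expansion is least reliable. Ref. [6] observed that, in four benchmark models, a larger multiplicity is compensated by a smaller perturbative value of $\xi$. Whether this survives for a general spectrum was left open. For a generic singlet scalar, whose maximal loop coupling was studied in [8], it does not: at a fixed sum of squared Yukawa couplings, the amplitude can grow as the square root of the number of fermions.

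In this paper we determine how large the coupling can be. Let $M_*$ be the lightest partner mass, let $\xi_{\rm eff}$ be the collective Yukawa coupling of [5], and set $S=\xi_{\rm eff}^2\hat f^2/(12M_*^2)$. For $n$ heavy quarks with the Yukawa and mixing structure of the benchmarks of [5], we show that the gluon coefficient obeys

$$
-\frac{S}{1+2\sqrt{S/n}}\;\le\;N_{gg}\;\le\;S \tag{1.1}
$$

when $M_*\gg m_\phi$. No expansion in Yukawa couplings, mass splittings or mixing angles is made. We give the version of this result for finite $m_\phi$, show that both ends are attained, and extend the multiplicity-independent bound to arbitrary groups and mixing patterns. The same method yields a sum rule relating the gluon and Goldstone widths. We also complete and correct the electroweak and top couplings of Refs. [5, 6].

Our starting point is the standard one-loop amplitude and its low-energy theorem [9, 10], whose determinant form is familiar from the gluon coupling of the pNGB Higgs [11]. For a $2\times2$ mass matrix, the Higgs diphoton amplitude was bounded in terms of the lightest mass in [12]. To handle general matrices we combine a group average with a known technique of matrix analysis [13].

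Section 2 fixes the framework. The tree-level bosonic and fermionic couplings are derived in Secs. 3 and 4. Section 5 contains the one-loop results. We evaluate them for the benchmark models in Sec. 6, turn to decays in Sec. 7, and conclude in Sec. 8.

## 2 The Global Higgs and its Effective Couplings

The order parameter is a real multiplet $\Phi$ of $G$. Along the vacuum direction $\Phi=(\hat f+\phi)\,e$, where $e$ is a unit vector, and we write $m_\phi^2=2\lambda\hat f^2$. Unless stated otherwise, the coset is $SO(5)/SO(4)$ and $\Phi$ is a $\mathbf 5$ or a $\mathbf{14}$.

The on-shell amplitudes into transverse gauge bosons are encoded in

$$
\mathcal L_{\rm eff}=\frac{\phi}{\hat f}\left[\frac{\alpha_sN_{gg}}{12\pi}(G^a_{\mu\nu})^2+\frac{\alpha N_{WW}}{8\pi s_W^2}(W^i_{\mu\nu})^2+\frac{\alpha N_{BB}}{8\pi c_W^2}(B_{\mu\nu})^2\right], \tag{2.1}
$$

with $N_{\gamma\gamma}=N_{WW}+N_{BB}$ and $N_{\gamma Z}=c_W^2N_{WW}-s_W^2N_{BB}$. Apart from an overall sign in (2.1), this is the normalization of [5].

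As in that reference, we work at one loop and do not add contact operators generated at the cutoff. We neglect the radiatively generated Higgs potential and, except when discussing the top Yukawa coupling, electroweak symmetry breaking (EWSB). The Standard Model (SM) fermions are then massless. "Exact" will always mean exact within these approximations. Our bounds on $N_{gg}$ hold for complex parameters. When converting them into widths we assume CP conservation, so that there is no $\phi G\tilde G$ term.

## 3 Bosonic Couplings

We allow any number of spin-1 resonances by using a multi-site model [14]. Site $0$ carries the elementary gauge fields. Sites $j=1,\dots,J$ carry $SO(5)$ gauge fields with couplings $g_j$. A link $\Sigma_j=e^{i\pi_j}$ joins sites $j-1$ and $j$, and $\Phi$ lives on site $J$. Omitting the elementary kinetic terms,

$$
\mathcal L_{\rm bos}=\sum_{j=1}^{J}\left[-\frac{1}{4g_j^2}(\mathcal F^A_{j\,\mu\nu})^2+\frac{f_j^2}{4}\operatorname{tr}|D_\mu\Sigma_j|^2\right]+\frac12|D_\mu\Phi|^2-V(\Phi). \tag{3.1}
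$$

The model of [5] is $J=1$, with $f_1=f_\rho$.

Write $\Phi=(\hat f+\phi)e^{i\pi_{J+1}}e$ and define $f_{J+1}^2=\hat f^2/Z$, where $Z=1$ for the $\mathbf 5$ and $Z=2/5$ for the $\mathbf{14}$ [5]. A SM gauge field corresponds to the same background on every site, and from now on $D_\mu$ is covariant with respect to it. To second order in the coset fields $\pi_j$ and $\mathcal A_j$, the scalar kinetic terms are

$$
\frac12\sum_{j=1}^{J}E_j^2+\frac12\Big(1+\frac{\phi}{\hat f}\Big)^2E_{J+1}^2,\qquad
E_{j\mu}=\frac{f_j}{\sqrt2}\left(D_\mu\pi_j+\mathcal A_{j\mu}-\mathcal A_{j-1\,\mu}\right), \tag{3.2}
$$

with $\mathcal A_0=\mathcal A_{J+1}=0$. At this order $\phi$ does not couple to the $SO(4)$ vector fields.

Only $\sum_j\pi_j$ is gauge invariant, so we may choose

$$
\pi_j=\frac{\sqrt2 f}{f_j^2}\,h,\qquad \frac1{f^2}=\sum_{j=1}^{J+1}\frac1{f_j^2}, \tag{3.3}
$$

where $h$ is the Higgs fourplet. The terms mixing $Dh$ with the vectors are then proportional to $\sum_j(\mathcal A_j-\mathcal A_{j-1})=0$. In terms of canonical mass eigenstates $\mathcal B_k$,

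$$
\sum_{j=1}^{J+1}E_j^2=(Dh)^2+\sum_{k=1}^Jm_k^2\mathcal B_k^2 . \tag{3.4}
$$

The linear map from $(Dh,m_k\mathcal B_k)$ to the $E_j$ is therefore orthogonal, and its last row is a unit vector. With a suitable choice of signs for the $\mathcal B_k$, the coupling linear in $\phi$ is

$$
\mathcal L\supset\frac{\phi}{\hat f}\Big(\sqrt{r_v}\,D_\mu h+\sum_{k=1}^J\sqrt{z_k}\,m_k\mathcal B_{k\mu}\Big)^2, \tag{3.5}
$$

where

$$
r_v=\frac{Zf^2}{\hat f^2},\qquad z_k\ge0,\qquad r_v+\sum_{k=1}^Jz_k=1 . \tag{3.6}
$$

The Goldstone bosons and the resonances thus share a fixed total coupling to the global Higgs. We will also need the fact that, in the gauge (3.3), the displacement of $\Phi$ transverse to $e$ is $\sqrt{r_v}\,h$.

## 4 Fermionic Couplings

### 4.1 Two Classes of Quark Sectors

We collect all color triplets, elementary and composite, into vectors $\psi_L$ and $\psi_R$, counting each $SU(2)_L$ component separately. For renormalizable Yukawa couplings,

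$$
\mathcal L=-\bar\psi_L(M+\phi\,\Xi)\psi_R+{\rm h.c.},\qquad M=M_0+\hat f\,\Xi . \tag{4.1}
$$

The matrix $M_0$ contains the vector-like masses and the elementary-composite mixings. We use the inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}A^\dagger B$ and its norm $\|\cdot\|$. The collective coupling defined in [5] is

$$
\xi_{\rm eff}^2=4N_c\|\Xi\|^2=12\,\|\Xi\|^2 . \tag{4.2}
$$

We consider two classes of models.

* **Class I.** There is a sign change of the fields under which $M_0$ is even and $\Xi$ is odd. We discard any block of $M$ that is decoupled from the rest and on which $\Xi$ vanishes. Then $n$ is the number of remaining massive Dirac quarks, and $M_*$ is a lower bound on their physical masses.

* **Class II.** $G$ is any compact group commuting with color, and $\Phi$ contains no $G$ singlet. The composite quarks fill arbitrary representations, with $G$-invariant masses and Yukawa couplings. They mix with $n_e$ of the 12 elementary Weyl color triplets in any way allowed by the SM gauge symmetry. Here $M_*$ is a lower bound on the composite masses before mixing.

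In the benchmark models of [5–7], the Yukawa couplings connect the composite multiplets $Q$ to $U$ and $D$, and the elementary $q,u,d$ mix with $Q,U,D$ respectively. The transformation $(Q,q)\to-(Q,q)$ places all of them in Class I, for any flavor matrices and any size of the mixing. Class II also covers, for example, a $t_R$ that mixes with both $Q$ and $U$.

In both classes we define

$$
S=\frac{\hat f^2\|\Xi\|^2}{M_*^2}=\frac{\xi_{\rm eff}^2\hat f^2}{12M_*^2}. \tag{4.3}
$$

### 4.2 The Top Sector

After EWSB, with vacuum misalignment angle $\theta$, the top quark couples to the global Higgs. Since $\phi$ enters only through $\hat f+\phi$,

$$
\mathcal L\supset-\kappa_t\frac{m_t}{\hat f}\,\phi\,\bar tt,\qquad \kappa_t=\left.\frac{\partial\ln m_t}{\partial\ln\hat f}\right|_\theta . \tag{4.4}
$$

Refs. [5–7] use $\kappa_t=1$. However, the mixing angles that enter $m_t$ depend on $\hat f$ too.

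Consider the MCHM$_{5,1}$, in which $Q$ is a $\mathbf 5$ and $U$ is a singlet. The $SU(2)_L$-singlet mass matrix, with rows $(Q^5_L,U_L)$ and columns $(Q^5_R,U_R,u_R)$, is

$$
M=\begin{pmatrix}M_Q&\xi\hat f&0\\ \xi'\hat f&M_U&\Delta_u\end{pmatrix}. \tag{4.5}
$$

The massless $t_R$ is proportional to the cross product of the two rows,

$$
\big(\xi\hat f\Delta_u,\;-M_Q\Delta_u,\;M_QM_U-\xi\xi'\hat f^2\big).
$$

Its squared length is $\det MM^\dagger=M_1^2M_2^2$, where $M_{1,2}$ are the heavy singlet masses. The massless $t_L$ has a composite component $s_q=\Delta_q/(M_Q^2+\Delta_q^2)^{1/2}$, which is independent of $\hat f$. At first order in $\theta$, the two are connected only by $\xi\hat f\theta\,\bar Q^4_LU_R$. Hence

$$
m_t=\frac{|\xi\hat f\,\theta\,s_qM_Q\Delta_u|}{\sqrt2\,M_1M_2},\qquad
\kappa_t=1-\frac{\partial\ln (M_1M_2)}{\partial\ln\hat f}=1-N^{(0)}_{gg}. \tag{4.6}
$$

Here $N_{gg}^{(0)}$ is the gluon coefficient (5.1) in the limit of heavy partners. This is the radial analogue of the relations of Ref. [11].

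In this model a gluon coupling of order one therefore implies a change of order one in the top coupling. For a fully composite $t_R$, i.e. $\Delta_u\to\infty$, one finds $\kappa_t=M_Q^2/(M_Q^2+\xi^2\hat f^2)$. At $\xi\hat f=M_Q$ the $t\bar t$ width is a quarter of the value obtained with $\kappa_t=1$.

## 5 One-loop Couplings to the SM Gauge Bosons

### 5.1 The Gluon Coupling as a Group Average

In the mass basis, the triangle diagrams give [10]

$$
N_{gg}=\hat f\sum_i\operatorname{Re}\Xi_{ii}\,F(M_i),\qquad F(\mu)=\frac{3}{4\mu}A_{1/2}\Big(\frac{m_\phi^2}{4\mu^2}\Big),\qquad F(0)=0. \tag{5.1}
$$

Throughout this section we assume $M_*>m_\phi/2$. As recalled in App. B, for $|\mu|>m_\phi/2$ one has

$$
F(\mu)=\int\frac{d\nu(\omega)}{\mu-\omega}=\int d\nu(\omega)\,\frac{\mu}{\mu^2-\omega^2}, \tag{5.2}
$$

where $\nu$ is an even probability measure on $[-m_\phi/2,m_\phi/2]$. Thus $F$ is odd, and it is positive, decreasing and convex for $\mu\ge M_*$. We define

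$$
a=M_*F(M_*),\qquad b=-M_*^2F'(M_*). \tag{5.3}
$$

These satisfy $1\le a\le b$, and both decrease to 1 as $M_*/m_\phi\to\infty$. At $M_*=m_\phi$ they are $a=1.065$ and $b=1.211$.

Let $F(M)$ be the matrix obtained by applying $F$ to the singular values of $M$. Then (5.1) takes the basis-independent form

$$
N_{gg}=\hat f\,\langle\Xi,F(M)\rangle . \tag{5.4}
$$

Without further input, the Cauchy-Schwarz inequality gives $|N_{gg}|\le a\sqrt{nS}$. This is attained when $M$ and $\Xi$ are proportional to the identity, and it is the multiplicity enhancement available to a generic singlet.

Now suppose that a compact group $K$ acts unitarily on $\psi_L$ and $\psi_R$, and hence on matrices as $X\to X_g=U_L(g)XU_R(g)^\dagger$. Suppose also that

$$
(M_0)_g=M_0,\qquad\int dg\;\Xi_g=0, \tag{5.5}
$$

where $dg$ is the normalized Haar measure. In Class I this holds with $K=\mathbb Z_2$. In Class II without mixing it holds with $K=G$, because $\Xi$ is linear in $e$ and $\int dg\,(ge)=0$.

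For any matrix $X$, invariance of the inner product gives

$$
\langle\Xi-\Xi_g,\,X-X_g\rangle=\langle2\Xi-\Xi_g-\Xi_{g^{-1}},\,X\rangle , \tag{5.6}
$$

and the right-hand side averages to $2\langle\Xi,X\rangle$. We have $M-M_g=\hat f(\Xi-\Xi_g)$ and $F(M)_g=F(M_g)$. Taking $X=F(M)$ and $X=\Xi$, we obtain

$$
N_{gg}=\frac12\int dg\,\big\langle M-M_g,\,F(M)-F(M_g)\big\rangle,\qquad
SM_*^2=\frac12\int dg\,\|M-M_g\|^2 . \tag{5.7}
$$

The virtue of this form is that $M$ and $M_g$ have the same spectrum, so only physical masses appear.

To compare the two integrands we use the method of Ref. [13]. The Hermitian matrix

$$
\mathbb M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix}
$$

has eigenvalues $\mu_p\in\{\pm M_i,0\}$, and $F(\mathbb M)$ is built in the same way from $F(M)$. Let $u_p$ and $u'_q$ be orthonormal eigenvectors of $\mathbb M$ and $\mathbb M_g$. Then

$$
u_p^\dagger\,[F(\mathbb M)-F(\mathbb M_g)]\,u'_q=[F(\mu_p)-F(\mu_q)]\;u_p^\dagger u'_q ,
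$$

and likewise with $F$ replaced by the identity function. Setting $P_{pq}=|u_p^\dagger u'_q|^2$, we find

$$
\begin{aligned}
2\,\big\langle M-M_g,\,F(M)-F(M_g)\big\rangle&=\sum_{p,q}P_{pq}\,T_{pq},\qquad T_{pq}=(\mu_p-\mu_q)[F(\mu_p)-F(\mu_q)],\\
2\,\|M-M_g\|^2&=\sum_{p,q}P_{pq}\,d_{pq}^2,\qquad d_{pq}=|\mu_p-\mu_q| .
\end{aligned} \tag{5.8}
$$

The $P_{pq}$ are non-negative, and every row and column sums to one.

There are two kinds of terms. If $\mu_p\mu_q\le0$, then $d_{pq}=|\mu_p|+|\mu_q|$. Since $0\le F(|\mu|)\le a|\mu|/M_*^2$ on the spectrum,

$$
0\le T_{pq}\le a\,d_{pq}^2/M_*^2 . \tag{5.9}
$$

If $\mu_p\mu_q>0$, then $T_{pq}\le0$. By convexity, the decrease of $F$ over an interval of given length is largest when the interval starts at $M_*$. Therefore

$$
0\ge T_{pq}\ge-\mathcal G(d_{pq}^2), \tag{5.10}
$$

where

$$
\mathcal G(t)=\sqrt t\,\big[F(M_*)-F(M_*+\sqrt t)\big]=\int d\nu(\omega)\,\frac{t}{(M_*-\omega)(M_*-\omega+\sqrt t)} . \tag{5.11}
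$$

For $c>0$, the derivative of $t/(c+\sqrt t)$ is $(c+\sqrt t/2)/(c+\sqrt t)^2$, which is positive and decreasing. So $\mathcal G$ is increasing and concave, with $\mathcal G(0)=0$ and $\mathcal G(t)\le bt/M_*^2$. Inserting (5.9) and (5.10) into (5.7), we conclude that whenever (5.5) holds,

$$
-b\,S\le N_{gg}\le a\,S . \tag{5.12}
$$

The number of resonances has dropped out.

### 5.2 The Optimal Range

In Class I the lower bound can be sharpened. Only the nontrivial element of $\mathbb Z_2$ contributes to (5.7), so

$$
N_{gg}=\frac18\sum_{p,q} P_{pq}T_{pq},\qquad SM_*^2=\frac18\sum_{p,q} P_{pq}d_{pq}^2 . \tag{5.13}
$$

There are $2n$ nonzero eigenvalues, so the pairs with $\mu_p\mu_q>0$ carry total weight at most $2n$. We bring this weight up to $2n$ by adding a term with $d=0$, and apply Jensen's inequality:

$$
\sum_{\mu_p\mu_q>0}P_{pq}\,\mathcal G(d^2_{pq})\le 2n\,\mathcal G\Big(\frac{8SM_*^2}{2n}\Big).
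$$

The remaining terms in $N_{gg}$ are non-negative. We arrive at our main result,

$$
\boxed{\;-\frac{n\,d}{4}\Big[F(M_*)-F(M_*+d)\Big]\;\le\;N_{gg}\;\le\;a\,S,\qquad d=2M_*\sqrt{S/n}\;} \tag{5.14}
$$

valid for every Class I model with $M_*>m_\phi/2$. For $F(\mu)=1/\mu$ it reduces to (1.1).

Neither end can be improved. For even $n$, take $n/2$ copies of the $\mathbf 5+\mathbf 1$ sector (4.5), with $\Delta_u=0$, $M_Q=M_U=m$ and $n\xi^2\hat f^2=SM_*^2$.

* For $\xi'=\xi$, the singlet masses are $m\mp\xi\hat f$. Choosing $m=M_*+\xi\hat f$ makes them $M_*$ and $M_*+d$, and (5.1) equals the lower bound.
* For $\xi'=-\xi$, both singlet masses are $(m^2+\xi^2\hat f^2)^{1/2}$. This can be set to $M_*$ whenever $S\le n$, and (5.1) then equals $aS$.

Intermediate values follow by raising $m$ and varying $\xi'/\xi$ continuously at fixed $S$. For even $n\ge S$, Eq. (5.14) is thus precisely the range of $N_{gg}$ over Class I. Taking $m=M_*$ and $n\to\infty$ in the second example shows that $a$ remains the best constant even if the decoupled fourplets must also lie above $M_*$.

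The dimension-5 Yukawa structures of [5] are covered as well. If all Yukawa operators are quadratic in $\Phi$, then $M=M_0+\hat f\,\Xi/2$, and (5.14) holds with $N_{gg}\to N_{gg}/2$ and $S\to S/4$.

### 5.3 General Groups and General Mixing

In Class II, Eq. (5.12) applies to the composite mass matrix $M_c$. It remains to bound the effect of the mixing.

The matrices $M$ and $\Xi$ are block diagonal in the SM quantum numbers. Since the SM is chiral, each block contains elementary fields of at most one chirality. Consider a block with $r$ right-handed elementary fields; the left-handed case follows by Hermitian conjugation. There $M=(M_c\;\;\Delta)$ and $\Xi=(\Xi_c\;\;0)$. We have $MM^\dagger=M_cM_c^\dagger+\Delta\Delta^\dagger\ge M_*^2$, so (5.2) gives

$$
F(M)=\int d\nu\,(MM^\dagger-\omega^2)^{-1}M .
$$

Define $R=(M_cM_c^\dagger-\omega^2)^{-1}$ and $C=R^{1/2}\Delta\Delta^\dagger R^{1/2}$. The mixing changes the contribution of this block by

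$$
\delta N=-\hat f\int d\nu\,\Big\langle\Xi_c,\;R^{1/2}\,\frac{C}{1+C}\,R^{1/2}M_c\Big\rangle . \tag{5.15}
$$

The matrix $C/(1+C)$ has rank at most $r$ and eigenvalues in $[0,1)$, so its norm is at most $\sqrt r$. The largest singular values of $R^{1/2}$ and $R^{1/2}M_c$ have product at most $M_*/(M_*^2-\omega^2)$. Hence $|\delta N|\le\sqrt r\,\hat f\,\|\Xi_c\|\,F(M_*)$. Summing over blocks with the Cauchy-Schwarz inequality,

$$
\boxed{\;-b\,S-a\sqrt{n_eS}\;\le\;N_{gg}\;\le\;a\,S+a\sqrt{n_eS}\;} \tag{5.16}
$$

for every Class II model. Here $n_e\le12$, and $n_e=3$ if only $(t_L,b_L)$ and $t_R$ mix. We do not claim that the mixing term is optimal. What matters is that it counts SM quarks, whereas the generic bound $a\sqrt{nS}$ counts resonances.

### 5.4 A Sum Rule

We return to $SO(5)/SO(4)$. As in the loop computation of [5], we place the composite quarks on the same site as $\Phi$ and neglect their mixing with the elementary sector. Their representations, masses and Yukawa couplings are arbitrary.

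In the mass basis, the Higgs boson couples to them as

$$
\mathcal L\supset-h\,\bar\psi_i\big(y^s_{ij}+i\gamma_5\,y^p_{ij}\big)\psi_j , \tag{5.17}
$$

with $y^{s,p}$ Hermitian. By the remark below (3.6), $y^s+iy^p=\sqrt{r_v}\,\Xi_\perp$, where $\Xi_\perp$ is the Yukawa matrix along the corresponding unit Goldstone direction.

Take $g=e^{i\vartheta T}$, with $T$ the broken generator in that direction, normalized to $|Te|=1$. Multiply (5.6) by $\hat f$, set $X=F(M)$, and expand to order $\vartheta^2$.

The right-hand side is $\vartheta^2\hat f$ times the inner product of $F(M)$ with the Yukawa matrix along $T^2e$. Since $F(M)$ is $SO(4)$ invariant, only the $SO(4)$-singlet part of $T^2e$ contributes. In the $\mathbf 5$ and the $\mathbf{14}$ the only singlet is $e$, and $e\cdot T^2e=1$. The right-hand side is therefore $\vartheta^2N_{gg}$.

On the left-hand side, $M$ varies by $\delta M=\vartheta\hat f\,\Xi_\perp$. Write $\delta M=\delta^s+i\delta^p$ with $\delta^{s,p}$ Hermitian. First-order perturbation theory for $\mathbb M$ gives

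$$
[\delta F(M)]_{ij}=\delta^s_{ij}\,\frac{F(M_i)-F(M_j)}{M_i-M_j}+i\,\delta^p_{ij}\,\frac{F(M_i)+F(M_j)}{M_i+M_j},
$$

where the first ratio means $F'(M_i)$ for equal masses. Equating $\langle\delta M,\delta F(M)\rangle$ with $\vartheta^2N_{gg}$, we obtain

$$
\boxed{\;\frac{r_vN_{gg}}{\hat f^2}=\mathcal K\equiv\sum_{i,j}\left[|y^s_{ij}|^2\,\frac{F(M_i)-F(M_j)}{M_i-M_j}+|y^p_{ij}|^2\,\frac{F(M_i)+F(M_j)}{M_i+M_j}\right]\;} \tag{5.18}
$$

For heavy partners, $\mathcal K=\sum_{ij}(|y^p_{ij}|^2-|y^s_{ij}|^2)/(M_iM_j)$.

The left-hand side of (5.18) is the product of the gluon coupling $N_{gg}/\hat f$ and the Goldstone coupling $r_v/\hat f$. Apart from $m_\phi$, the right-hand side involves only the partner masses and the couplings that govern the transitions $\psi_i\to\psi_jh$.

As a check, consider the $\mathbf 5+\mathbf 1$ sector with $\xi'=\xi$ and $M_Q=M_U=m>\xi\hat f$. The Higgs connects a fourplet state of mass $m$ to the singlets of mass $m\pm\xi\hat f$, with $|y^s|^2=r_v\xi^2/2$ for each. For heavy partners this gives $\mathcal K=-2r_v\xi^2/(m^2-\xi^2\hat f^2)$, in agreement with a direct evaluation of (5.1).

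### 5.5 Electroweak Gauge Bosons

The fermion loops require no new work in Class I. The sign change commutes with the gauge generators, so (5.12) holds in each block of definite charges. For the gauge boson coupled to $\mathcal Q=T^3_L$, hypercharge or electric charge,

$$
-b\,S_{\mathcal Q}\le\tfrac34N^{\rm ferm}\le a\,S_{\mathcal Q},\qquad S_{\mathcal Q}=\frac{\hat f^2}{M_*^2}\operatorname{tr}\big(N_c\,\mathcal Q^2\,\Xi^\dagger\Xi\big), \tag{5.19}
$$

where the trace and $M_*$ now include the leptons.

For the bosonic loops it suffices to take a background along $T_L^3$ and hypercharge. The quadratic Yang-Mills action has the same form on each site, and it keeps this form in the mass basis. Each $\mathcal B_k$ is therefore a massive vector with gyromagnetic ratio 2, like the SM $W$.

By (3.4), $h$ and the $\mathcal B_k$ do not mix in this background. Only the diagonal terms of (3.5) can then close a loop. For each complex field of unit charge, they contribute as follows.

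* The coupling of $\mathcal B_k$ is that of the SM Higgs to the $W$, with $1/v\to z_k/\hat f$. The loop is finite and equals $z_kA_1(\tau_k)$, with $\tau_k=m_\phi^2/4m_k^2$ (see [15] for the calculation in unitary gauge).

* The Goldstone coupling is $2r_v(\phi/\hat f)|D_\mu H|^2$. We rescale $H\to(1-r_v\phi/\hat f)H$, which has unit Jacobian in dimensional regularization. The coupling becomes $r_v(\Box\phi/\hat f)|H|^2$, which on shell is $-r_v(m_\phi^2/\hat f)\,\phi|H|^2$. With a regulator mass $m_H$ and $\tau=m_\phi^2/4m_H^2$, the scalar loop of App. B gives $2r_v\tau A_0(\tau)$. This tends to $-2r_v$ as $m_H\to0$.

Each coset multiplet is one complex doublet of hypercharge $1/2$. The sums of $(T_L^3)^2$ and of the squared hypercharges are both $1/2$. For $\Phi$ in the $\mathbf 5$ we conclude that

$$
\boxed{\;N^{\rm bos}_{WW}=N^{\rm bos}_{BB}=\frac{\mathcal V}{2},\qquad\mathcal V=-2r_v+\sum_{k=1}^Jz_kA_1(\tau_k)\;} \tag{5.20}
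$$

For the $\mathbf{14}$ there is an additional scalar loop, computed in App. A. When the massive bosons in the loop are heavy, $A_1\to-7$, and the sum rule (3.6) removes all dependence on their spectrum:

$$
\mathcal V_{\mathbf 5}=-7+5r_v,\qquad\mathcal V_{\mathbf{14}}=-5+5r_v . \tag{5.21}
$$

Refs. [5, 6] have instead $N_{WW}^{\rm bos}=(1-r_v)A_1$ and $N_{BB}^{\rm bos}=0$. Both differences can be checked independently. First, the strong bosonic sector is symmetric under the exchange of $SU(2)_L$ and $SU(2)_R$, which forces $N^{\rm bos}_{WW}=N^{\rm bos}_{BB}$. Second, after EWSB one has $m_W\propto f\sin\theta$ at leading order in $\theta$, and (3.3) gives $\partial\ln f/\partial\ln\hat f=r_v$. The ordinary $W$ loop then contributes $r_vA_1(m_\phi^2/4m_W^2)$ to $N_{\gamma\gamma}$, which tends to $-2r_v$ for $m_\phi\gg m_W$.

## 6 Size of the Couplings in the Composite Sector

So far $\xi_{\rm eff}$ has been a free parameter. For numerical values we adopt the estimate of [5]. At one loop and large multiplicity, the running is due to the wavefunction renormalization of $\Phi$, and $\mu\,d\xi^2_{\rm eff}/d\mu=\xi_{\rm eff}^4/16\pi^2$. Requiring $\xi_{\rm eff}\le4\pi$ up to a scale $\Lambda\ge3m_\phi$ gives

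$$
\xi_{\rm eff}^2(m_\phi)\lesssim\frac{16\pi^2}{1+\ln3}\approx75,\qquad S\lesssim6.3\,\frac{\hat f^2}{M_*^2}. \tag{6.1}
$$

This is a perturbativity criterion and carries the usual uncertainty. The results of Sec. 5 do not rely on it.

Table 1 shows the range (5.14) for the four benchmark models, labelled by the representations of $Q$, $U$ and $D$. We use the point of largest gluon coupling considered in [5], namely $\lambda=\xi^2$ with the resonance scale equal to $m_\phi$. There $S=\xi_{\rm eff}^2/(24\xi^2)$ is fixed by group theory. The number $n$ counts the states in the $SO(4)$ multiplets that couple to $\phi$. In our notation, the estimate of [5] for $\xi'=\xi$ is $N_{gg}=-aS$.

| Benchmark | $n$ | $S$ | Estimate of [5], $M_\psi=m_\phi$ | Range (5.14), $M_*=m_\phi$ |
|---|---|---|---|---|
| MCHM$_{5,1,10}$ | 30 | 9 | $-9.6$ | $[-4.8,\ 9.6]$ |
| MCHM$_{5,14,10}$ | 42 | 14.4 | $-15.3$ | $[-7.4,\ 15.3]$ |
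| MCHM$_{14,14,10}$ | 96 | 7.8 | $-8.3$ | $[-5.6,\ 8.3]$ |
| MCHM$_{5,1}$ | 2 | 1 | $-1.07$ | $[-0.46,\ 1.07]$ |

*Table 1: The gluon coefficient $N_{gg}$. The last column holds for all masses above $m_\phi$, all flavor structures and all mixing angles, at the given $S$.*

The values in the fourth column were used in [5] for the case in which decays into resonances are closed. No spectrum lying above $m_\phi$ produces them. They exceed the largest possible negative amplitude by factors of 1.5 to 2.3, or about 2 to 5 in the rate. Their magnitude turns out to be the upper limit for the opposite sign, which is favored by $\xi'=-\xi$. Resonance-induced rates based on that magnitude should therefore be read as upper limits.

## 7 Decays

The widths into Goldstone bosons ($hh$, $Z_LZ_L$ and $W_LW_L$ together) and into gluons are [5]

$$
\Gamma_H=\frac{r_v^2m_\phi^3}{8\pi\hat f^2},\qquad\Gamma_{gg}=\frac{\alpha_s^2N_{gg}^2m_\phi^3}{72\pi^3\hat f^2}. \tag{7.1}
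$$

Under the assumptions of Sec. 5.4, the sum rule becomes

$$
\sqrt{\Gamma_{gg}\,\Gamma_H}=\frac{\alpha_s\,m_\phi^3}{24\pi^2}\,|\mathcal K| . \tag{7.2}
$$

The parameters $f$ and $\hat f$ and the spin-1 spectrum have cancelled. If a scalar and the quark partners were observed, this relation would test whether the scalar is the radial partner of the Higgs boson, up to corrections from the mixing.

### 7.1 Case I: Heavy Fermion Resonances

Let $M_*\ge m_\phi$, so that decays into resonances are closed. In Class I, Eq. (5.12) implies

$$
\Gamma_{gg}\le c\,\frac{m_\phi^3\hat f^2}{M_*^4},\qquad c=\frac{\alpha_s^2\,b^2}{72\pi^3}\Big(\frac{\xi_{\rm eff}^2}{12}\Big)^2\lesssim2.6\times10^{-4}, \tag{7.3}
$$

where the number uses (6.1) and $\alpha_s=0.1$.

This limit grows with $\hat f$. A large multiplicity permits a small $\lambda$ [5], and hence a large $\hat f$, so it could still enhance production indirectly. The diboson signal is nevertheless bounded. For a narrow resonance, the gluon-fusion rate into Goldstone bosons is proportional to $\Gamma_{gg}\,{\rm BR}_H$. The inequality between arithmetic and geometric means gives

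$$
\Gamma_{gg}\,{\rm BR}_H\le\Big(\frac1{\Gamma_{gg}}+\frac1{\Gamma_H}\Big)^{-1}\le\frac14\big(27\,\Gamma_{gg}^3\Gamma_H\big)^{1/4}.
$$

At fixed $f$ we have $\Gamma_H=Z^2f^4m_\phi^3/(8\pi\hat f^6)$, so $\hat f$ cancels:

$$
\Gamma_{gg}\,{\rm BR}_H\le\frac14\Big(\frac{27c^3}{8\pi}\Big)^{1/4}\sqrt Z\,f\,\frac{m_\phi^3}{M_*^3}\;\lesssim\;0.42\ {\rm GeV}\times\sqrt Z\,\frac{f}{800\ {\rm GeV}}\,\frac{m_\phi^3}{M_*^3}. \tag{7.4}
$$

This ceiling is independent of $\lambda$, $r_v$, the fermion representations and the mixing angles.

Eqs. (7.2)–(7.4) refer to the resonance-induced amplitude. After EWSB, the top loop adds $\tfrac34\kappa_tA_{1/2}(m_\phi^2/4m_t^2)$ to $N_{gg}$. This term is power suppressed, but its modulus is still about $0.5\,|\kappa_t|$ at $m_\phi=1.5$ TeV, and it should be kept in a collider analysis.

At large $\lambda$, the transverse electroweak amplitudes are dominated by the bosonic loops [5]. In that regime, Eq. (5.20) predicts

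$$
\frac{\Gamma_{\gamma Z}}{\Gamma_{\gamma\gamma}}=\frac{2N_{\gamma Z}^2}{s_W^2c_W^2N_{\gamma\gamma}^2}=2\cot^22\theta_W\approx0.81, \tag{7.5}
$$

for any number of sites and for both embeddings of $\Phi$. The couplings of [5, 6] give $2\cot^2\theta_W\approx6.7$ in the same limit.

### 7.2 Case II: Light Fermion Resonances

We now allow any spectrum. Write $\Xi=\Xi^s+i\,\Xi^p$ in the mass basis, with $\Xi^{s,p}$ Hermitian and the massless quarks included. The tree-level width into quarks is

$$
\Gamma_\psi=\frac{3m_\phi}{8\pi}\sum_{M_i+M_j<m_\phi}\beta_+\beta_-\Big(\beta_+^2|\Xi^s_{ij}|^2+\beta_-^2|\Xi^p_{ij}|^2\Big),\qquad\beta_\pm^2=1-\frac{(M_i\pm M_j)^2}{m_\phi^2}. \tag{7.6}
$$

Since $\beta_\pm\le1$ and $\|\Xi^s\|^2+\|\Xi^p\|^2=\|\Xi\|^2$, the total two-body width at tree level obeys

$$
\frac{r_v^2\lambda}{4\pi}\;\le\;\frac{\Gamma_{\rm tot}}{m_\phi}\;\le\;\frac{r_v^2\lambda}{4\pi}+\frac{\xi^2_{\rm eff}}{32\pi}. \tag{7.7}
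$$

We have assumed that decays into massive bosonic resonances are closed. Composite leptons can be included by adding their contribution to (4.2) with $N_c=1$.

The four benchmark expressions for $\Gamma_\psi/m_\phi$ in [5] all equal $\xi_{\rm eff}^2/32\pi$, which is about $0.75$ for the value (6.1). They therefore saturate a general bound. The lower limit in (7.7) is $\Gamma_H/m_\phi$. It is four times the Goldstone term in the total-width formula of [5], which retains only one of the four real fields. For $r_v=1$ and the largest quartic considered there, $\lambda=3.9$, it reaches $0.31$ with no resonance channel open.

## 8 Conclusions

We have determined the range of the one-loop gluon coupling of the global Higgs without assuming degenerate resonances, small symmetry-breaking masses or small mixing. At fixed $\xi_{\rm eff}\hat f/M_*$, the coupling stays bounded as the number of resonances grows, for every group and every mixing pattern. This distinguishes the global Higgs from a generic singlet. For the class that contains the standard benchmark models, the range (5.14) is optimal, and it implies a ceiling on the resonance-induced diboson signal.

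The global symmetry also relates the couplings to one another. Without mixing, the product of the gluon and Goldstone widths is fixed by the masses and Higgs couplings of the quark partners. In the minimal top sector, the top and gluon coefficients add up to one for heavy partners. The bosonic loops contribute equally to the $WW$ and $BB$ coefficients, and for heavy resonances they depend only on $r_v$ and on the embedding of $\Phi$.

These are one-loop statements. They do not constrain contact operators from the cutoff, and the gluon bounds require the partners to lie above $m_\phi/2$. We have not recast the LHC searches. The limits of Ref. [7] use the degenerate-resonance gluon coupling and $\kappa_t=1$, and it would be worthwhile to revisit them with the couplings derived here.

## A The Scalar Loop for the $\mathbf{14}$

The symmetric traceless matrix $\Psi$ contains an $SO(4)$ nonet $\phi'$. The potential used in [5] is

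$$
V=\frac\lambda4\big(\operatorname{tr}\Psi^2-\hat f^2\big)^2+\frac{\lambda'}4\Big(\frac{13}5[\operatorname{tr}\Psi^2]^2-4\operatorname{tr}\Psi^4\Big). \tag{A.1}
$$

Set $\Psi=\rho\,e+\phi'$, with $\rho=\hat f+\phi$ and $e={\rm diag}(1,1,1,1,-4)/\sqrt{20}$. To second order in $\phi'$,

$$
\operatorname{tr}\Psi^2=\rho^2+\operatorname{tr}\phi'^2,\qquad\operatorname{tr}\Psi^4=\tfrac{13}{20}\rho^4+\tfrac3{10}\rho^2\operatorname{tr}\phi'^2 .
$$

The field-dependent nonet mass is thus $m_9^2(\rho)=\lambda(\rho^2-\hat f^2)+2\lambda'\rho^2$. At $\rho=\hat f$,

$$
\frac{\partial\ln m_9}{\partial\ln\rho}=1+\frac{\lambda}{2\lambda'}=1+2\tau_9,\qquad\tau_9=\frac{m_\phi^2}{4m_9^2}. \tag{A.2}
$$

For the real $(\mathbf 3,\mathbf 3)$ one has $\tfrac12\operatorname{tr}(T_L^3)^2=\tfrac12\operatorname{tr}(T_R^3)^2=3$. The nonet therefore adds

$$
\delta\mathcal V=6\,(1+2\tau_9)\,A_0(\tau_9) \tag{A.3}
$$

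to (5.20). Because its mass comes from symmetry breaking, it does not decouple at large $\lambda'$. Instead $\delta\mathcal V\to2$, which gives the second relation in (5.21).

## B Loop Functions

A Dirac fermion, complex vector or complex scalar of unit charge and mass $m(\phi)$ contributes $\hat f\,(\partial_\phi\ln m)\,A_s(\tau)$ to $N_{\gamma\gamma}$, where $s$ is its spin and $\tau=m_\phi^2/4m^2$. The functions are [10]

$$
\begin{aligned}
A_{1/2}(\tau)&=2\,[\tau+(\tau-1)I(\tau)]/\tau^2,\\
A_1(\tau)&=-[2\tau^2+3\tau+3(2\tau-1)I(\tau)]/\tau^2,\\
A_0(\tau)&=-[\tau-I(\tau)]/\tau^2 .
\end{aligned} \tag{B.1}
$$

Here $I(\tau)=\arcsin^2\sqrt\tau$ for $\tau\le1$, continued analytically to $\tau>1$. At $\tau=0$ the three functions equal $4/3$, $-7$ and $1/3$. For $\tau\to\infty$, $A_1\to-2$ and $\tau A_0\to-1$.

The Feynman-parameter form of the fermion loop is

$$
\frac34A_{1/2}(\tau)=3\int_0^1dx\int_0^{1-x}dy\;\frac{1-4xy}{1-4xy\,\tau}. \tag{B.2}
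$$

On the integration domain $4xy\le1$, and $3(1-4xy)\,dx\,dy$ has total weight one. Setting $\omega=\pm m_\phi\sqrt{xy}$, with equal probability for the two signs, gives (5.2).
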